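\documentclass[12pt,a4paper]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\theoremstyle{remark}
\newtheorem{rem}{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Ss}{\mathbb{S}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\eps}{\varepsilon}
\newcommand{\les}{\lesssim}
\newcommand{\e}[1]{\mathrm{e}^{#1}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\odd}{\mathrm{odd}}
\newcommand{\skp}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\Real}{Re}
\DeclareMathOperator{\Imag}{Im}

\begin{document}

\title[The Limiting Absorption Principle for a step potential]{A short proof of the Limiting Absorption
Principle for Helmholtz equations with a step potential}
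\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the $L^p$--$L^q$ Limiting Absorption Principle of Mandel and Scheider for
$-\Delta+V$ on $\R^n$, where $V$ takes one value above a hyperplane and another one below it. The resolvent
consists of two reflected free resolvents and one interface term. Poisson's formula and Jensen's inequality
reduce the bound for the interface term to Fourier restriction on spheres. No frequency decomposition,
oscillatory integral estimate or interpolation is needed. The proof also covers the frequencies strictly
between the two values of $V$.
\end{abstract}

\maketitle

\section{Introduction}

This note concerns the Limiting Absorption Principle (LAP) for the equation $-\Delta u+Vu-\lambda u=f$ on
$\R^n$, $n\geq 2$, where
\begin{equation}\label{eq:V}
  V(x,y)=\begin{cases} V_1 &\text{if } x\in\R^{n-1},\ y>0,\\ V_2 &\text{if } x\in\R^{n-1},\ y<0\end{cases}
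\end{equation}
with real numbers $V_1>V_2$. The operator $-\Delta+V$ with domain $H^2(\R^n)$ is selfadjoint in $L^2(\R^n)$.
For $z\in\C\setminus\R$ we write
\[
  \cR(z):=(-\Delta+V-z)^{-1},\qquad \cR_0(z):=(-\Delta-z)^{-1}.
\]
The problem is to control $\cR(z):L^p(\R^n)\to L^q(\R^n)$ as $z$ approaches the real axis. To describe the
exponents, let
\[
  \cD(p_*):=\Big\{(p,q)\in[1,\infty]^2\setminus\{(1,\infty)\}:\ p<p_*,\ \ q'<p_*,\ \
  \frac{2}{n+1}\leq\frac1p-\frac1q\leq\frac2n\Big\}
\]
and
\[
  \cD:=\cD\Big(\frac{2n}{n+1}\Big),\qquad \tilde\cD:=\cD\Big(\frac{2(n+2)}{n+4}\Big).
\]
Then $\tilde\cD\subset\cD$, with equality for $n=2$. The set $\cD$ is the range of the LAP for constant
potentials, see Theorem~\ref{thm:free} below. We prove the following result.

\begin{thm}\label{thm:main}
Let $n\geq2$, let $V$ be as in~\eqref{eq:V} and let $\lambda\in\R\setminus\{V_1,V_2\}$. If
$(p,q)\in\tilde\cD$, then
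\begin{equation}\label{eq:main}
  \sup_{0<|\eps|\leq1}\|\cR(\lambda+\ii\eps)\|_{L^p(\R^n)\to L^q(\R^n)}<\infty,
\end{equation}
and as $\pm\eps\searrow0$ the operators $\cR(\lambda+\ii\eps):L^p(\R^n)\to L^q(\R^n)$ have nontrivial limits
$\cR(\lambda\pm\ii0)$ in the weak operator topology. Under the Restriction Conjecture, both conclusions
extend to all $(p,q)\in\cD$.
\end{thm}

For $\lambda>V_1$ this is the main theorem of Mandel and Scheider \cite[Theorem~1]{MS}. They expected the
estimate to persist for $\lambda\in(V_2,V_1]$. Theorem~\ref{thm:main} confirms this in the open interval,
whereas at $\lambda=V_1$ the estimate is false in general, see Remark~\ref{rem}.

The proof in \cite{MS} is the only earlier one that we know of. It subtracts free resolvents from $\cR(z)$
and splits the remainder into four ranges of the tangential frequency. Each range has its own argument. The
two middle ranges require three new theorems about multipliers on an annulus \cite[Theorems~2--4]{MS}, whose
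proofs involve oscillatory integrals and complex interpolation.

\medskip

We keep the two results from the literature on which \cite{MS} is built, and replace the analysis just
described by one inequality. The first of these results is the estimate for $\cR_0(z)$. The second is the
Fourier restriction estimate
\begin{equation}\label{eq:R}
  \|\hat h\|_{L^{s(p)}(\Ss^{n-1})}\les\|h\|_{L^p(\R^n)}\quad (h\in L^1\cap L^p),
  \qquad\text{where } s(p):=\frac{n-1}{n+1}\,p'.
\end{equation}
It holds for $1<p<\frac{2(n+2)}{n+4}$, see Theorem~\ref{thm:restriction}. The Restriction Conjecture, as
formulated in \cite[Section~3]{MS}, asserts it for $1<p<\frac{2n}{n+1}$. A proof of the conjecture in this
form is presented in the recent preprint \cite{Chung}, which builds on work of OpenAI on local smoothing. We
do not rely on it.

Our inequality is a restriction estimate at a complex normal frequency. Let $\tilde h(\xi,y)$ denote the
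Fourier transform of $h(x,y)$ with respect to $x$. For $a\in\R$, $\eps>0$ and $\xi\in\R^{n-1}$ we set
\[
  \nu_{a,\eps}(\xi):=\sqrt{a+\ii\eps-|\xi|^2},\qquad
  \cL_{a,\eps}h(\xi):=\int_0^\infty\e{\ii y\nu_{a,\eps}(\xi)}\,\tilde h(\xi,y)\dd y,
\]
where the root is the one with positive real and imaginary parts.

\begin{thm}\label{thm:L}
Let $a\in\R\setminus\{0\}$ and let $1<p<\frac{2n}{n+1}$ be such that \eqref{eq:R} holds. Then, with
$s=s(p)$,
\[
  \sup_{0<\eps\leq1}\int_{\R^{n-1}}|\cL_{a,\eps}h(\xi)|^s\,\frac{\mathrm{d}\xi}{1+|\xi|}
  \les\|h\|_{L^p(\R^n)}^s
\]
for all $h\in L^\infty(\R^n)$ that have compact support and vanish for $y<0$.
\end{thm}

The reason is that $\cL_{a,\eps}h(\xi)$ is a Poisson average of values of $\hat h$ at real frequencies.
After division by $1+|\xi|$, the Poisson kernel has a majorant that is radial in $\R^n$, so \eqref{eq:R} can
be applied on each sphere. This treats propagating waves ($|\xi|^2<a$), evanescent waves ($|\xi|^2>a$) and all
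$\eps\in(0,1]$ at once.

Several ingredients come from earlier work. The quantities $\cL_{a,\eps}h$ and the formula~\eqref{eq:trace}
for the trace on the interface occur in \cite[Section~2]{MS}. Applying \eqref{eq:R} twice, with conjugate
exponents on the sphere, is how small frequencies are handled in \cite[Proposition~3]{MS}. Our representation
formula is an instance of Krein's resolvent formula. We refer to \cite{MPS} for the use of such formulas in
the LAP, and to \cite{Wat}, where comparison with the Dirichlet problem yields Agmon--H\"ormander bounds for a
Robin half-space. Estimating a holomorphic function by Poisson's formula and Jensen's inequality is classical
in the theory of Hardy spaces \cite[Chapters~I--II]{Garnett}, and enlarging a range of exponents by the
resolvent identity is a standard device. Our contribution is the radial majorant~\eqref{eq:majorant} and the
observation that it suffices for the whole theorem.

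\medskip

In Section~\ref{sec:formula} we derive the representation formula. In Section~\ref{sec:main} we state the
results quoted from the literature and deduce Theorem~\ref{thm:main} from Theorem~\ref{thm:L}, which is then
proved in Section~\ref{sec:L}.

\medskip

We use the following conventions. Fourier transforms are unitary with kernel $\e{-\ii x\cdot\xi}$, and
$\hat h(\xi,\eta)$ is the transform in all $n$ variables. The pairing $\skp{f}{g}:=\int_{\R^n}fg$ is bilinear,
$p'$ is the exponent conjugate to $p$, and $\sigma$ is the surface measure on $\Ss^{n-1}$. Resolvents are
defined on $L^p\cap L^2$ and extended to $L^p$ by continuity. The constants hidden in $\les$ may depend on
$n,p,q,a,\lambda,V_1,V_2$, but not on $\eps$ or on the functions involved.

\section{The representation formula}\label{sec:formula}

We fold both half-spaces onto the upper one. For a function $h$ on $\R^n$ let
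\[
  h_1(x,y):=h(x,y)1_{y>0},\qquad h_2(x,y):=h(x,-y)1_{y>0},
\]
and let $h_j^{\odd}(x,y):=h_j(x,y)-h_j(x,-y)$. For $\eps>0$ and $j=1,2$ we abbreviate
\[
  a_j:=\lambda-V_j,\qquad \nu_j:=\nu_{a_j,\eps},\qquad L_\eps h:=\cL_{a_1,\eps}h_1+\cL_{a_2,\eps}h_2 .
\]
Both $\nu_1(\xi)$ and $\nu_2(\xi)$ lie in the first quadrant, and $a_1\neq a_2$. Hence
\begin{equation}\label{eq:nu}
  |\nu_1(\xi)+\nu_2(\xi)|^2\geq|\nu_1(\xi)|^2+|\nu_2(\xi)|^2
  \geq\big|a_1-|\xi|^2\big|+\big|a_2-|\xi|^2\big|\gtrsim(1+|\xi|)^2 .
\end{equation}

\begin{prop}\label{prop:formula}
For $f,g\in C_c^\infty(\R^n)$ and $\eps>0$ we have
\begin{equation}\label{eq:formula}
  \skp{\cR(\lambda+\ii\eps)f}{g}
  =\sum_{j=1}^2\skp{\cR_0(a_j+\ii\eps)f_j^{\odd}}{g_j}
  +\ii\int_{\R^{n-1}}\frac{L_\eps f(\xi)\,L_\eps g(-\xi)}{\nu_1(\xi)+\nu_2(\xi)}\dd\xi .
\end{equation}
\end{prop}

\begin{proof}
The functions $u:=\cR(\lambda+\ii\eps)f$ and $v^j:=\cR_0(a_j+\ii\eps)f_j^{\odd}$ belong to $H^2(\R^n)$, and
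$v^j$ is odd in $y$. So for almost every $\xi$ the functions $\tilde u(\xi,\cdot)$ and $\tilde v^j(\xi,\cdot)$
belong to $H^2(\R)\subset C^1(\R)$, and $\tilde v^j(\xi,0)=0$. Put $c(\xi):=\tilde u(\xi,0)$. Both
$\tilde u_j(\xi,\cdot)$ and $\tilde v^j(\xi,\cdot)$ solve
\begin{equation}\label{eq:ode}
  -\phi''-\nu_j(\xi)^2\phi=\tilde f_j(\xi,\cdot)\qquad\text{on }(0,\infty).
\end{equation}
Their difference is square integrable and $\Imag\nu_j(\xi)>0$. Therefore
\begin{equation}\label{eq:difference}
  \tilde u_j(\xi,y)-\tilde v^j(\xi,y)=c(\xi)\e{\ii y\nu_j(\xi)}\qquad(y>0).
\end{equation}
To find $c$, multiply \eqref{eq:ode} for $\phi=\tilde u_j(\xi,\cdot)$ by $\e{\ii y\nu_j(\xi)}$ and integrate by
parts twice. This gives
\[
  \cL_{a_j,\eps}f_j(\xi)=\partial_y\tilde u_j(\xi,0+)-\ii\nu_j(\xi)c(\xi).
\]
The derivative equals $\partial_y\tilde u(\xi,0)$ for $j=1$ and $-\partial_y\tilde u(\xi,0)$ for $j=2$. Adding
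the two equations, we get
\begin{equation}\label{eq:trace}
  c(\xi)=\frac{\ii L_\eps f(\xi)}{\nu_1(\xi)+\nu_2(\xi)}.
\end{equation}
Since $\nu_j$ is even, \eqref{eq:difference} and Plancherel's theorem in $x$ show that
\[
  \skp{u_j}{g_j}=\skp{v^j}{g_j}+\int_{\R^{n-1}}c(\xi)\,\cL_{a_j,\eps}g_j(-\xi)\dd\xi .
\]
Now \eqref{eq:formula} follows from $\skp{u}{g}=\skp{u_1}{g_1}+\skp{u_2}{g_2}$ and \eqref{eq:trace}.
\end{proof}

The sum in \eqref{eq:formula} consists of the Dirichlet resolvents of the two half-spaces. Subtracting these,
rather than the free resolvents, avoids the singular factors $1/\nu_j$ that appear in \cite{MS}.

\section{Proof of Theorem~\ref{thm:main}}\label{sec:main}

We begin with the results that we quote. The first one is \cite[Theorem~6]{Gut} for $n\geq3$, which extends
\cite[Theorem~2.3]{KRS}. For $n=2$ see \cite[Theorem~2.1]{Ev}. The formulation below, for all $n\geq2$, can be
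found in \cite[Section~1, in particular Remark~1]{KL}.

\begin{thm}[Kenig--Ruiz--Sogge, Guti\'errez, Ev\'equoz]\label{thm:free}
Let $n\geq2$ and $(p,q)\in\cD$. Then, uniformly in $z\in\C\setminus\R$,
\[
  \|\cR_0(z)\|_{L^p(\R^n)\to L^q(\R^n)}\les|z|^{\frac n2(\frac1p-\frac1q)-1}.
\]
\end{thm}

For the second one we refer to \cite{Fef} and \cite[Theorem~3]{Zyg} if $n=2$, and to \cite[p.~1382]{Tao}
together with \cite{TVV} if $n\geq3$.

\begin{thm}[Fefferman, Zygmund, Tao]\label{thm:restriction}
The estimate \eqref{eq:R} holds for $n\geq2$ and $1<p<\frac{2(n+2)}{n+4}$.
\end{thm}

We also use Sobolev's embedding for the Bessel potential $G:=(1-\Delta)^{-1}$, see \cite[Chapter~V]{Stein}:
for $1\leq p\leq q\leq\infty$, the operator $G:L^p(\R^n)\to L^q(\R^n)$ is bounded if
\begin{equation}\label{eq:sobolev}
  \frac1p-\frac1q<\frac2n,\qquad\text{or}\qquad \frac1p-\frac1q=\frac2n\ \text{ and }\ 1<p<q<\infty .
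\end{equation}

\medskip

\noindent\textbf{Proof of Theorem~\ref{thm:main}.}
Let $p_*:=\frac{2(n+2)}{n+4}$, or $p_*:=\frac{2n}{n+1}$ if the Restriction Conjecture is assumed. In either
case \eqref{eq:R} holds for all exponents in $(1,p_*)$. Let $(p,q)\in\cD(p_*)$, and note that
\begin{equation}\label{eq:small}
  \frac1{p'}<\frac{n-1}{2n},\qquad\frac1q<\frac{n-1}{2n}.
\end{equation}
Our assumption on $\lambda$ means $a_1,a_2\neq0$. By complex conjugation it is enough to consider $\eps>0$.

\medskip

\emph{Step 1: The case $\frac1p-\frac1q=\frac2{n+1}$.}
Here $\frac1{p'}+\frac1q=\frac{n-1}{n+1}$. By \eqref{eq:small} neither summand vanishes, so
\[
  p,q'\in(1,p_*)\qquad\text{and}\qquad\frac1{s(p)}+\frac1{s(q')}=1 .
\]
Let $f,g\in C_c^\infty(\R^n)$ and let $m$ be the measure $(1+|\xi|)^{-1}\dd\xi$ on $\R^{n-1}$. By
\eqref{eq:nu}, H\"older's inequality and Theorem~\ref{thm:L},
\[
  \int_{\R^{n-1}}\frac{|L_\eps f(\xi)\,L_\eps g(-\xi)|}{|\nu_1(\xi)+\nu_2(\xi)|}\dd\xi
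  \les\|L_\eps f\|_{L^{s(p)}(m)}\|L_\eps g\|_{L^{s(q')}(m)}
  \les\|f\|_{L^p(\R^n)}\|g\|_{L^{q'}(\R^n)}.
\]
The other two terms in \eqref{eq:formula} obey the same bound by Theorem~\ref{thm:free}. Duality and density
give \eqref{eq:main}.

Next, every term on the right of \eqref{eq:formula} converges as $\eps\searrow0$. For the integral this
follows by dominated convergence. Indeed, $\nu_1,\nu_2,L_\eps f,L_\eps g$ converge pointwise, \eqref{eq:nu} is
uniform in $\eps$, and $|L_\eps f(\xi)|$ is bounded by the rapidly decreasing function
$\int_\R|\tilde f(\xi,y)|\dd y$, and likewise for $g$. By Plancherel's theorem and polar coordinates, the
other two terms equal
\[
  \int_0^\infty\frac{\Phi_j(\tau)\dd\tau}{\tau-a_j-\ii\eps},\qquad
  \Phi_j(\tau):=\frac{\tau^{\frac n2-1}}{2}\int_{\Ss^{n-1}}\widehat{f_j^{\odd}}(\sqrt\tau\omega)\,
  \widehat{g_j}(-\sqrt\tau\omega)\dd\sigma(\omega).
\]
As $f_j^{\odd}$ and $g_j$ are compactly supported $L^2$-functions, $\Phi_j$ is integrable and smooth on
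$(0,\infty)$. Since $a_j\neq0$, the limit exists, by the Sokhotski--Plemelj formula if $a_j>0$ and trivially
if $a_j<0$. Test functions are dense in $L^p$ and in $L^{q'}$, and $1<q<\infty$. In view of \eqref{eq:main},
$\cR(\lambda+\ii\eps)$ therefore converges in the weak operator topology.

\medskip

\emph{Step 2: The general case.}
Because $\frac1{p_*}-\frac1{p_*'}<\frac2{n+1}\leq\frac1p-\frac1q$, there are exponents
\[
  p\leq p_0<p_*,\qquad p_*'<q_0\leq q\qquad\text{with}\qquad\frac1{p_0}-\frac1{q_0}=\frac2{n+1}.
\]
Step~1 applies to $(p_0,q_0)$. The nonnegative numbers $\frac1p-\frac1{p_0}$ and $\frac1{q_0}-\frac1q$ add up
to less than $\frac2n$. So by \eqref{eq:sobolev} the operator $G$ is bounded from $L^p$ to $L^{p_0}$, from
$L^{q_0}$ to $L^q$, and on $L^p$. It is also bounded from $L^p$ to $L^q$. Indeed, if
$\frac1p-\frac1q=\frac2n$, then $n\geq3$ and $\frac1{p'}+\frac1q=\frac{n-2}n\geq\frac{n-1}{2n}$, so
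\eqref{eq:small} forces $p>1$ and $q<\infty$.

Let $W_\eps$ be multiplication by the bounded function $1+\lambda+\ii\eps-V$. The operator
$\cR=\cR(\lambda+\ii\eps)$ satisfies the resolvent identities $\cR=G+GW_\eps\cR$ and $\cR=G+\cR W_\eps G$ on
$L^2$. Inserting the second into the first yields
\begin{equation}\label{eq:identity}
  \cR(\lambda+\ii\eps)=G+GW_\eps G+GW_\eps\,\cR(\lambda+\ii\eps)\,W_\eps G .
\end{equation}
The last term factors as $L^p\to L^{p_0}\to L^{q_0}\to L^q$, so \eqref{eq:main} follows from Step~1. Replacing
$W_\eps$ by $W_0$ changes the right hand side of \eqref{eq:identity} by $O(\eps)$ in operator norm. Weak
operator convergence is preserved under composition with fixed bounded operators, so it also carries over from
$(p_0,q_0)$ to $(p,q)$.

Finally, for $f,\varphi\in C_c^\infty(\R^n)$ we have
$\skp{\cR(\lambda+\ii\eps)f}{(-\Delta+V-\lambda-\ii\eps)\varphi}=\skp{f}{\varphi}$. Letting $\eps\searrow0$
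shows that $u=\cR(\lambda+\ii0)f$ solves $-\Delta u+Vu-\lambda u=f$ in the sense of distributions. In
particular $\cR(\lambda+\ii0)\neq0$. \qed

\begin{rem}\label{rem}~
\begin{itemize}
\item[(a)] If $p=q'$, one can take $p_0=q_0'=\frac{2(n+1)}{n+3}$. Then $s(p_0)=2$, and the only restriction
estimate used is the Stein--Tomas theorem. This is the case needed for the nonlinear problem in
\cite[Corollary~2]{MS}.
\item[(b)] If $\lambda=V_j$ and $\frac1p-\frac1q<\frac2n$, then \eqref{eq:main} fails. To see this, let
$u\neq0$ be a test function supported in the open half-space where $V=V_j$. Applying \eqref{eq:main} to
$f=(-\Delta-\ii\eps)u$ and letting $\eps\to0$ would give $\|u\|_{L^q}\les\|\Delta u\|_{L^p}$. For the dilates
$u(\cdot/\rho)$ this reads $\rho^{n/q}\les\rho^{n/p-2}$, which is false for large $\rho$.
\end{itemize}
\end{rem}

\section{Proof of Theorem~\ref{thm:L}}\label{sec:L}

Fix $\xi\in\R^{n-1}$ and $0<\eps\leq1$, and write $\nu=\nu_{a,\eps}(\xi)$. The Poisson kernel of the upper
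half-plane at the point $\nu$,
\[
  P(\xi,\eta):=\frac1\pi\Imag\frac1{\eta-\nu}=\frac{\Imag\nu}{\pi|\eta-\nu|^2}\qquad(\eta\in\R),
\]
is a probability density in $\eta$, and $\int_\R\e{\ii y\eta}P(\xi,\eta)\dd\eta=\e{\ii y\nu}$ for $y\geq0$.
Since $h$ vanishes for $y<0$, Fubini's theorem gives
\[
  \cL_{a,\eps}h(\xi)=\sqrt{2\pi}\int_\R\hat h(\xi,-\eta)P(\xi,\eta)\dd\eta .
\]
We have $s>\frac{2n}{n+1}>1$, so Jensen's inequality implies
\begin{equation}\label{eq:jensen}
  |\cL_{a,\eps}h(\xi)|^s\les\int_\R|\hat h(\xi,-\eta)|^sP(\xi,\eta)\dd\eta .
\end{equation}

We now bound $P$ in terms of the radial quantity $t:=|\xi|^2+\eta^2-a$. From $\eta^2-\nu^2=t-\ii\eps$ we get
\[
  P(\xi,\eta)\leq P(\xi,\eta)+P(\xi,-\eta)=\frac1\pi\Imag\frac{2\nu}{\eta^2-\nu^2}
  =\frac2\pi\cdot\frac{\eps\Real\nu+t\Imag\nu}{t^2+\eps^2}
  \leq\frac{\eps\Real\nu}{t^2+\eps^2}+\frac{\Imag\nu}{|t-\ii\eps|}.
\]
Moreover, $|\nu|\les1+|\xi|$ and $(\Imag\nu)^2\leq|\eta-\nu|\,|\eta+\nu|=|t-\ii\eps|$. Consequently
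\begin{equation}\label{eq:majorant}
  \frac{P(\xi,\eta)}{1+|\xi|}\les k_\eps(|\xi|^2+\eta^2-a),\qquad\text{where }
  k_\eps(t):=\frac{\eps}{t^2+\eps^2}+\min\big\{|t|^{-1},|t|^{-\frac12}\big\}.
\end{equation}

Applied to $r^{-n}h(\cdot/r)$, the restriction estimate \eqref{eq:R} says that
\[
  r^{n-1}\int_{\Ss^{n-1}}|\hat h(r\omega)|^s\dd\sigma(\omega)
  \les r^{n-1-\frac{ns}{p'}}\|h\|_{L^p(\R^n)}^s=r^{\frac{n-1}{n+1}}\|h\|_{L^p(\R^n)}^s\qquad(r>0).
\]
We combine this with \eqref{eq:jensen} and \eqref{eq:majorant}, using polar coordinates $(\xi,-\eta)=r\omega$
and then $\tau=r^2$:
\begin{align*}
  \int_{\R^{n-1}}|\cL_{a,\eps}h(\xi)|^s\,\frac{\mathrm{d}\xi}{1+|\xi|}
  &\les\int_0^\infty k_\eps(r^2-a)\,r^{n-1}\int_{\Ss^{n-1}}|\hat h(r\omega)|^s\dd\sigma(\omega)\dd r\\
  &\les\|h\|_{L^p(\R^n)}^s\int_0^\infty k_\eps(\tau-a)\,\tau^{-\frac1{n+1}}\dd\tau .
\end{align*}
It remains to bound the last integral independently of $\eps$. On the set where $|\tau-a|\leq|a|/2$, the
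factor $\tau^{-\frac1{n+1}}$ is bounded and the integral of $k_\eps(\tau-a)$ is at most $\pi+4\sqrt{|a|}$.
For all other $\tau>0$ we have $k_\eps(\tau-a)\leq2|\tau-a|^{-1}\les(1+\tau)^{-1}$, and
$(1+\tau)^{-1}\tau^{-\frac1{n+1}}$ is integrable over $(0,\infty)$. \qed

\end{document}
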